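\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\Copt}{C_{\rm opt}}

\begin{document}

\title{Optimal average entanglement for quantum trajectories\\ with imperfect detection and feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two qubits in independent Markovian baths that are monitored locally with arbitrary efficiencies. We derive an explicit bound on the mean concurrence of the trajectories. It holds for every initial state, every adaptive measurement scheme and all feedback by local operations and classical communication. The time at which the bound vanishes is exactly the longest achievable lifetime of the entanglement. For pure initial states this gives a dichotomy. Either every trajectory of every scheme is separable after an explicit finite time, or the bound is an exponential and is attained by photon counting. The first alternative holds at positive temperature as soon as one detector is imperfect. Heterodyne detection without feedback reaches the longest lifetime for generic baths, at any nonzero efficiency.
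\end{abstract}
\maketitle

\section{Introduction}

Two entangled qubits damped by separate baths often become separable in a finite time~\cite{YuEberly}. This entanglement sudden death (ESD) concerns the density matrix, and the picture changes when the baths are observed. Vogelsberger and Spehner~\cite{VS} treated pure states and local measurements by perfect detectors. They showed that the concurrence averaged over trajectories decays exponentially, at a rate fixed by the measurement, so that ESD never occurs on average. They minimized this rate over the laser phases for given jump operators, and over a larger family of schemes for thermal baths. Related results appear in~\cite{Mascarenhas}, and the decay law was extended to more general local detections in~\cite{BG,GV}.

Less is known when part of the signal is lost, because the conditional states are then mixed. Carvalho and Santos~\cite{CS} examined a particular scheme with inefficient detectors at infinite temperature. For unmonitored baths, Filippov {\it et al.}~\cite{Filippov} found the longest lifetime that can be reached by choosing the initial state, with no later intervention. Operations inserted between noisy steps were studied in~\cite{Lami}. Masajada {\it et al.}~\cite{Masajada} allowed these operations to be stochastic and deduced from~\cite{Konrad} an exponential bound on the mean concurrence, which vanishes at no finite time. Trinh {\it et al.}~\cite{Trinh} proved that post-selection cannot keep a chain of full-rank links entangled beyond a finite length, and gave an upper estimate of that length. To our knowledge, neither the optimal mean concurrence at finite efficiency nor the exact lifetime under monitoring and feedback has been determined.

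Let bath $i=A,B$ be monitored with efficiency $\eta_i\in[0,1]$. Denote by $\Copt(t)$ the largest mean concurrence at time $t$ over all adaptive local measurements and all feedback by local operations and classical communication (LOCC). Our main result is
\begin{equation}\label{main}
\begin{gathered}
\Copt(t)\le e^{-\kappa t}F(t),\\
F(t)=\frac12\Bigl[\,\sum_{k=1}^3 s_k e^{-\Gamma_k t}-s_0\Bigr]_+ ,
\end{gathered}
\end{equation}
with $[x]_+=\max\{x,0\}$. The numbers $s_k$, defined in (\ref{sk}), depend only on the initial state. This state is assumed entangled but may be mixed, and $F(0)=C_0$ is its concurrence. The rates, given in (\ref{rates}), depend only on the baths and the efficiencies. Put $t_*=\sup\{t:F(t)>0\}$. We also prove three statements on the sharpness of (\ref{main}).

(i) The supremum of the concurrence at time $t$ over all schemes and all individual trajectories is exactly $F(t)/s_0$. Moreover, $\Copt(t)>0$ if and only if $t<t_*$.

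(ii) Equality holds in (\ref{main}) at all times in each of the following cases: (a) both detectors are perfect; (b) the initial state is pure and $t_*=\infty$; (c) the Lindblad operators are self-adjoint and both initial marginals are maximally mixed.

(iii) Suppose that $\eta_A,\eta_B>0$ and that, for each bath, the Lindblad operators have no common eigenvector. Then the mean concurrence under heterodyne detection without feedback is positive exactly for $t<t_*$.

For perfect detectors, (\ref{main}) is the law of~\cite{VS} with the best possible rate. For a pure initial state and arbitrary detectors, an exponential law remains optimal whenever ESD can be avoided at all. In every other case we obtain the exact time to which ESD can be postponed.

Sections~\ref{sec-conc} and \ref{sec-model} introduce the entanglement invariants and the model. Thermal baths serve as a first illustration in Sec.~\ref{sec-thermal}. The bound (\ref{main}) and statement (i) are proved in Sec.~\ref{sec-general}, statement (ii) in Sec.~\ref{sec-best}, and statement (iii) in Sec.~\ref{sec-het}.

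\section{Concurrence and Lorentz singular values}\label{sec-conc}

Let $\rho=\sum_m\ket{v_m}\bra{v_m}$ be a positive operator on $\mathbb C^2\otimes\mathbb C^2$, not necessarily normalized. Its Wootters numbers $\lambda_1\ge\dots\ge\lambda_4\ge0$ are the four largest singular values of the symmetric matrix
\begin{equation}\label{W}
\bra{v_m^*}\sigma_y\otimes\sigma_y\ket{v_n},
\end{equation}
completed by zeros if necessary~\cite{Wootters}. They depend only on $\rho$, and they do so continuously. The concurrence $C(\rho)=[\lambda_1-\lambda_2-\lambda_3-\lambda_4]_+$ is the minimum of $\sum_m|\bra{v_m^*}\sigma_y\otimes\sigma_y\ket{v_m}|$ over all decompositions. It is therefore homogeneous and subadditive.

The Lorentz singular values~\cite{VDD} are
\begin{equation}\label{sk}
\begin{aligned}
s_0&=\lambda_1+\lambda_2+\lambda_3+\lambda_4,\\
s_1&=\lambda_1+\lambda_2-\lambda_3-\lambda_4,\\
s_2&=\lambda_1-\lambda_2+\lambda_3-\lambda_4,\\
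s_3&=\lambda_1-\lambda_2-\lambda_3+\lambda_4 .
\end{aligned}
\end{equation}
They satisfy $s_0\ge s_1\ge s_2\ge|s_3|$ and
\begin{equation}\label{Cs}
C=\tfrac12[s_1+s_2+s_3-s_0]_+ .
\end{equation}
An entangled state has $s_3>0$, and a pure state has $s_k=C$ for all $k$. When written without an argument, $s_k$ refers to the initial state $\rho_0$.

Write $\Ad_MX=MXM^\dagger$. We call $\Ad_{M_A\otimes M_B}$ a filter. It multiplies all the $s_k$, and hence $C$, by $|\det M_A\det M_B|$.

Let $\ket\Phi=(\ket{\up\up}+\ket{\dn\dn})/\sqrt2$. Every positive operator equals $\rho_\Lambda=(\Lambda\otimes{\rm id})\ket\Phi\bra\Phi$ for a unique completely positive (CP) qubit map $\Lambda$, and we set $s_k(\Lambda)=s_k(\rho_\Lambda)$. For instance, $s_k(\Ad_M)=|\det M|$. If $\Lambda^T$ denotes the map with transposed Kraus operators, then $s_k(\Lambda^T)=s_k(\Lambda)$ and
\begin{equation}\label{choi}
(\Lambda_A\otimes\Lambda_B)\rho_\Lambda=\rho_{\Lambda_A\Lambda\Lambda_B^T}.
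\end{equation}

We represent maps by real $4\times4$ matrices acting on the coordinates of $X=x_01+\mathbf x\cdot\boldsymbol\sigma$. Then $\det X=x_0^2-|\mathbf x|^2$ is the Minkowski form, which $\Ad_S$ preserves for $S\in\SL$. Diagonal CP maps are Pauli maps. They correspond to Bell-diagonal operators and satisfy $P^T=P$.

We need the following normal form~\cite{KLM,VDD}. {\it The closure of the orbit $\{\Ad_S\Lambda\Ad_T:S,T\in\SL\}$ contains}
\begin{equation}\label{normal}
P_\Lambda=\diag\bigl(s_0(\Lambda),s_1(\Lambda),s_2(\Lambda),s_3(\Lambda)\bigr).
\end{equation}
{\it If $\rho_\Lambda$ has full rank, the orbit itself contains $P_\Lambda$. In all cases,}
\begin{equation}\label{inf}
s_0(\Lambda)=\inf_{S,T}\,\tr\rho_{\Ad_S\Lambda\Ad_T}.
\end{equation}
Indeed, the trace has a minimum on the closure of the orbit of $\rho_\Lambda$. In the full-rank case the minimum lies on the orbit, since $\rho_\Lambda\ge\epsilon1$ makes the trace diverge when $S$ or $T$ does. Stationarity forces both marginals of a minimizer to be proportional to $1$. Such an operator is Bell-diagonal up to local unitaries, which can also reorder its weights freely~\cite{Horodecki}. These weights are the $\lambda_k$, by invariance and continuity. This gives (\ref{normal}) and (\ref{inf}).

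The inequality $|\det M|\le\frac12\tr[(SMT)(SMT)^\dagger]$ and (\ref{inf}) imply that every Kraus decomposition $\Lambda=\sum_r\Ad_{M_r}$ obeys
\begin{equation}\label{assist}
\sum_r|\det M_r|\le s_0(\Lambda).
\end{equation}
This is the bound by the concurrence of assistance~\cite{LVE}.

\section{Trajectories with losses and feedback}\label{sec-model}

Bath $i$ acts through the dissipator $\D_i=\J_i-\{K_i,\cdot\}$, where
\begin{equation}
\J_i=\sum_m\Ad_{L_m^i},\qquad K_i=\frac12\sum_mL_m^{i\dagger}L_m^i .
\end{equation}
The damping constants are absorbed in the $2\times2$ Lindblad operators $L_m^i$. We take these operators traceless, which only shifts the local Hamiltonians.

The symmetric matrix $-\frac12\tr(L_m^iL_n^i)$ has rank at most three. Let $g_1^i\ge g_2^i\ge g_3^i\ge0$ be its largest singular values, let $g_m^i=0$ for $m>3$, and put $g^i=g_1^i+g_2^i+g_3^i$. A unitary mixing of the $L_m^i$ changes neither $\J_i$ nor $K_i$. By the Takagi factorization we can therefore arrange that
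\begin{equation}\label{takagi}
-\tfrac12\tr(L_m^iL_n^i)=g_m^i\delta_{mn},\qquad\det L_m^i=g_m^i .
\end{equation}
The rates in (\ref{main}) are
\begin{equation}\label{rates}
\begin{gathered}
\kappa=\kappa_A+\kappa_B,\qquad\kappa_i=\tr K_i-g^i,\\
\Gamma_k=2\sum_{i=A,B}(1-\eta_i)(g^i-g_k^i).
\end{gathered}
\end{equation}
One has $0\le\Gamma_1\le\Gamma_2\le\Gamma_3$. Also $\kappa_i\ge0$, because $|\det L|\le\frac12\tr L^\dagger L$.

The condition $g_2^i=0$ means that the $L_m^i$ have a common eigenvector. For if they have one, they are simultaneously triangular, and the matrix $\tr(L_m^iL_n^i)$ has rank at most one. Conversely, let $g_2^i=0$ and assume (\ref{takagi}). If some $L_m^i$ with $m\ge2$ is nonzero, it is nilpotent, hence proportional to $\sigma_-=\ket\dn\bra\up$ in a suitable orthonormal basis. Then $\tr(\sigma_-L_n^i)=0$ for all $n$, which says that $\ket\dn$ is a common eigenvector. If there is no such operator, any eigenvector of $L_1^i$ will do.

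A detector of efficiency $\eta_i$ splits the dissipator into an observed part $\eta_i\D_i$ and a lost part $(1-\eta_i)\D_i$~\cite{WM}. To treat all schemes together, we divide $[0,t]$ into $n$ steps of length $\delta=t/n$. A {\it protocol} consists of the following three stages in each step.

1. {\it Detection.} For each bath, an arbitrary Kraus decomposition $e^{\delta\eta_i\D_i}=\sum_r\Ad_{M_r^i}$ is chosen, and the outcome $r$ is recorded.

2. {\it Loss.} The channel $e^{\delta(1-\eta_A)\D_A}\otimes e^{\delta(1-\eta_B)\D_B}$ acts on the qubits.

3. {\it Control.} An arbitrary instrument with product Kraus operators $N_r^A\otimes N_r^B$ acts on the two qubits, and its outcome is recorded. One such operation is also allowed at time $0$.

Every choice may depend on all earlier outcomes on both sides. Sums become integrals for continuous outcomes. The control stage includes the local Hamiltonians and all LOCC operations. In particular, any filter can be applied, up to a scalar, as one outcome of a local measurement. What the model excludes is a joint measurement of the two baths, or quantum information kept outside the two qubits from one step to the next.

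A record $\mathbf r$ produces an unnormalized state $\sigma_{\mathbf r}$ whose trace is the probability of $\mathbf r$. By homogeneity,
\begin{equation}\label{Copt}
\begin{gathered}
\overline{C(t)}=\sum_{\mathbf r}C(\sigma_{\mathbf r}),\\
\Copt(t)=\limsup_{n\to\infty}\ \sup_{\rm protocols}\overline{C(t)} .
\end{gathered}
\end{equation}
By subadditivity, merging outcomes raises neither the mean nor the largest conditional concurrence. Since $C$ is bounded and continuous, our upper bounds pass to every limit in law of protocols. This is the sense in which they cover the jump and diffusion models of continuous measurement, including those with adaptive settings and feedback.

Our optimal schemes use photon counting. Give the qubits Hamiltonians $H_i$ and count the jumps $L_m^i$. A click applies the map $\eta_i\Ad_{L_m^i}$. A waiting time $\tau$ applies $e^{\tau\G_A}\otimes e^{\tau\G_B}$, where
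\begin{equation}\label{G}
\G_iX=(1-\eta_i)\J_iX+G_iX+XG_i^\dagger
\end{equation}
and $G_i=-{\rm i}H_i-K_i$. The mean concurrence is the integral of $C(\sigma)$ over the click times, summed over the number and types of clicks.

This dynamics is the limit of the protocols that use the Dyson series in stage 1 and $e^{-{\rm i}\delta H_i}$ in stage 3. For a record with $N$ clicks, the operators $\sigma$ converge by the Trotter formula and are bounded by ${\rm const}^{N+1}$, so the means converge too. The same is true if stage 3 also contains finitely many filters at rational multiples of $t$, or additional local jump channels that are perfectly monitored. Each such scheme thus gives a lower bound on $\Copt(t)$.

\section{Photon counting at positive temperature}\label{sec-thermal}

Take two identical baths with $L_\pm=\sqrt{\gamma_\pm}\,\sigma_\pm$, $0<\gamma_+\le\gamma_-$, and a common efficiency $\eta<1$. Put $\bar\gamma=\sqrt{\gamma_+\gamma_-}$. Then $g_1^i=g_2^i=\bar\gamma/2$ and $g_3^i=0$. For a pure initial state,
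\begin{equation}\label{Fth}
\begin{gathered}
\kappa=(\sqrt{\gamma_-}-\sqrt{\gamma_+})^2,\\
F(t)=\tfrac12C_0[x^2+2x-1]_+,\qquad x=e^{-2(1-\eta)\bar\gamma t}.
\end{gathered}
\end{equation}
Here $\kappa$ is the best rate found for these baths in~\cite{VS}. The factor $F$ vanishes at
\begin{equation}\label{tth}
t_*=\frac{\ln(1+\sqrt2)}{2(1-\eta)\sqrt{\gamma_+\gamma_-}} .
\end{equation}

A scheme without feedback reaches this lifetime from $\ket\Psi=(\ket{\up\dn}+\ket{\dn\up})/\sqrt2$. Let $S=\diag(q,q^{-1})$ in the basis $(\ket\up,\ket\dn)$, with $q=(\gamma_+/\gamma_-)^{1/8}$. Then $(S\otimes S)\ket\Psi=\ket\Psi$ and
\begin{equation}
\Ad_S^{-1}\J_i\Ad_S=\frac{\bar\gamma}2(\Ad_{\sigma_x}+\Ad_{\sigma_y})=\diag(\bar\gamma,0,0,-\bar\gamma).
\end{equation}
We count the jumps $\sqrt{\bar\gamma/2}\,S\sigma_{x,y}S^{-1}$, which up to phases are those proposed in~\cite{VS}. We also add on each qubit a perfectly monitored channel with jump operator $\sqrt{\gamma_--\gamma_+}\,\ket\dn\bra\dn$. The generator between clicks is then $(1-\eta)\J_i-\gamma_-$ on each qubit.

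A click in an added channel destroys the entanglement. On all other records, the dynamics conjugated by $S\otimes S$ consists of commuting Pauli maps. A record with $N$ clicks therefore gives
\[
C(\sigma)=e^{-2\gamma_-t}\Bigl(\frac{\eta\bar\gamma}{2}\Bigr)^N\,\frac12[2+x-x^{-1}]_+ .
\]
Summing over the clicks of the four counters replaces the middle factor by $e^{2\eta\bar\gamma t}$. Together with (\ref{main}), this yields
\begin{equation}\label{sandwich}
e^{-(\gamma_--\gamma_+)t}e^{-\kappa t}F(t)\le\Copt(t)\le e^{-\kappa t}F(t).
\end{equation}

Two consequences follow from (\ref{tth}). First, the protection from ESD found in~\cite{VS} does not survive any inefficiency, whatever feedback is used. Second, control during the evolution matters even at $\eta=0$. Without it, the best lifetime grows like $\gamma_-^{-1}\ln(\gamma_-/\gamma_+)$ as $\gamma_+\to0$~\cite{Filippov}, whereas (\ref{tth}) grows like $\gamma_-^{-1}(\gamma_-/\gamma_+)^{1/2}$. The bound (\ref{main}) also shows that, at low temperature, trajectories with appreciable entanglement at such late times are rare.

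\section{General monitored dynamics}\label{sec-general}

The concurrence alone does not obey a useful closed inequality once the states are mixed. We follow all four Lorentz singular values instead.

\subsection{Products of maps}

We first show that any CP qubit maps $\Lambda_1,\dots,\Lambda_p$, with product $\Lambda=\Lambda_p\cdots\Lambda_1$, satisfy
\begin{equation}\label{horn}
\begin{gathered}
s_0(\Lambda)\ge\prod_js_0(\Lambda_j),\\
\sum_{k=1}^3|s_k(\Lambda)|\le\sum_{k=1}^3\prod_j|s_k(\Lambda_j)| .
\end{gathered}
\end{equation}
This is a Lorentzian counterpart of Horn's inequality, to which we reduce it. Convexity theorems of a similar kind are known for ordered symmetric spaces~\cite{Neeb}.

By continuity we may assume that every $\rho_{\Lambda_j}$ has full rank. Then $\Lambda_j-\epsilon E$ is CP for some $\epsilon>0$, where $E=E^2$ is the completely depolarizing channel. Hence $\Lambda-\epsilon^pE$ is CP, and $\rho_\Lambda$ has full rank too. After absorbing elements of $\SL$ in the first and last factors, we may assume $\Lambda=P_\Lambda$.

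Put $X_0=1$ and $X_j=\Lambda_j(X_{j-1})/a_j$, where $a_j>0$ is chosen so that $\det X_j=1$. Each $X_j$ is positive definite, and $X_p=1$ because $\Lambda(1)\propto1$. Replace $\Lambda_j$ by $\Ad_{X_j^{-1/2}}\Lambda_j\Ad_{X_{j-1}^{1/2}}$. This changes neither the product nor the $s_k(\Lambda_j)$. The new $\Lambda_j$ sends $1$ to $a_j1$, so
\begin{equation}
\Lambda_j(x_0,\mathbf x)=(a_jx_0+\mathbf b_j\cdot\mathbf x,\ R_j\mathbf x)
\end{equation}
for some vector $\mathbf b_j$ and some $3\times3$ matrix $R_j$. It follows that
\[
s_0(\Lambda)=\prod_ja_j,\qquad R_p\cdots R_1=\diag\bigl(s_k(\Lambda)\bigr)_{k=1,2,3}.
\]
By (\ref{inf}), $a_j=\tr\rho_{\Lambda_j}\ge s_0(\Lambda_j)$. This proves the first line of (\ref{horn}).

Next we claim that the $k$th largest singular value $\nu_k(R_j)$ is at most $|s_k(\Lambda_j)|$. Fix $j$, write $\Lambda_j=\Ad_SP_{\Lambda_j}\Ad_T$, and abbreviate $p_l=s_l(\Lambda_j)$. For $\mathbf x\in\mathbb R^3$ let $X=(-\mathbf b_j\cdot\mathbf x/a_j,\mathbf x)$, so that $\Lambda_jX=(0,R_j\mathbf x)$. Let $(y_0,\dots,y_3)$ be the coordinates of $\Ad_TX$.

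The conditions $y_l=0$ for $1\le l<k$ define a subspace of vectors $\mathbf x$ of dimension at least $4-k$. On this subspace, the ordering $p_0\ge|p_k|\ge|p_l|$ for $l\ge k$ gives
\begin{align*}
|R_j\mathbf x|^2&=-\det(\Lambda_jX)=\sum_{l\ge k}p_l^2y_l^2-p_0^2y_0^2\\
&\le p_k^2\Bigl(\sum_{l\ge k}y_l^2-y_0^2\Bigr)=-p_k^2\det X\le p_k^2|\mathbf x|^2 .
\end{align*}
The claim follows from the Courant--Fischer principle. Horn's inequality~\cite{HJ},
\[
\sum_k\nu_k(R_p\cdots R_1)\le\sum_k\prod_j\nu_k(R_j),
\]
now gives the second line of (\ref{horn}).

\subsection{Short times}

We drop the index $i$. Let $\G X=a\J X+GX+XG^\dagger$, with $a\ge0$ and an arbitrary $2\times2$ matrix $G$. We show that
\begin{equation}\label{short}
\begin{gathered}
s_k(e^{\tau\G})=1+\tau(aj_k+\re\tr G)+o(\tau),\\
j_0=g,\qquad j_k=2g_k-g\quad(k=1,2,3).
\end{gathered}
\end{equation}

Let $\hat M=(\tr M)1-M$ be the adjugate of $M$. The Minkowski product is $\frac12\tr(\hat XY)$, and the adjoint with respect to it satisfies $\Ad_M^\#=\Ad_{\hat M}$. By (\ref{normal}), similarity and continuity, the eigenvalues of $\Lambda^\#\Lambda$ are the numbers $s_k(\Lambda)^2$.

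Since $\hat L_m=-L_m$, we have $\J^\#=\J$ and $\G+\G^\#=2(a\J+\re\tr G)$. Any family of CP maps $\Lambda_\tau={\rm id}+\tau\G+O(\tau^2)$ therefore obeys
\[
\tau^{-1}(\Lambda_\tau^\#\Lambda_\tau-{\rm id})\to2(a\J+\re\tr G).
\]
Eigenvalues depend continuously on the matrix, and $s_k(\Lambda_\tau)\to1$. Hence $\Lambda_\tau$ has the expansion in the first line of (\ref{short}), where $j_0\ge\dots\ge j_3$ are the eigenvalues of $\J$.

To identify them, take $\Lambda_\tau={\rm id}+\tau\J$. Its Kraus operators are $1$ and $\sqrt\tau L_m$. For Kraus operators $M_m$ the matrix (\ref{W}) equals $-\frac12\tr(\hat M_mM_n)$, and here it is diagonal by (\ref{takagi}). For small $\tau$ the Wootters numbers are thus $(1,\tau g_1,\tau g_2,\tau g_3)$. Inserting them in (\ref{sk}) gives the second line of (\ref{short}).

\subsection{Single trajectories}

Call a {\it path of duration $t$} any finite product of filters and of maps $e^{\tau\G_A}\otimes e^{\tau\G_B}$ of the form (\ref{G}), with the times $\tau$ adding up to $t$. The matrices $G_i$ are arbitrary and may differ from one factor to another. The {\it weight} $w$ of the path is the product of $|\det M_A\det M_B|$ over its filters and of
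\[
\exp\Bigl\{\tau\sum_i\bigl[(1-\eta_i)g^i+\re\tr G_i\bigr]\Bigr\}
\]
over its other factors. Let $\sigma$ be the image of $\rho_0$ under the path. Then
\begin{equation}\label{path}
C(\sigma)\le wF(t),\qquad\tr\sigma\ge ws_0 .
\end{equation}

To prove this, use (\ref{choi}) to write $\sigma=\rho_\Lambda$, with $\Lambda$ a product of qubit maps. Split each exponential into $N$ equal factors, apply (\ref{horn}), and let $N\to\infty$. Since $j_0-j_k=2(g-g_k)$, Eq.~(\ref{short}) gives
\[
s_0(\sigma)\ge ws_0,\qquad\sum_{k=1}^3|s_k(\sigma)|\le w\sum_{k=1}^3s_ke^{-\Gamma_kt}.
\]
Equations (\ref{Cs}) and (\ref{inf}) then yield (\ref{path}).

Each record of a protocol is a path. Its conditional concurrence is therefore at most $F(t)/s_0$, for every number $n$ of steps. In particular, all trajectories are separable for $t\ge t_*$.

This value can be approached. Fix $G_A$, $G_B$ and an integer $p$, and put $\Lambda_i=e^{t\G_i/p}$. Apply $\Lambda_A\otimes\Lambda_B$ to $\rho_0$ $p$ times, with filters from $\SL\times\SL$ before, between and after these steps. By (\ref{normal}), the filters can bring $\rho_0$ and each of the $2p$ maps arbitrarily close to their normal forms. By (\ref{choi}), the result is then arbitrarily close to the Bell-diagonal operator of the map
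\begin{equation}\label{aligned}
\diag\bigl(s_k\,s_k(\Lambda_A)^p\,s_k(\Lambda_B)^p\bigr)_{k=0,\dots,3}.
\end{equation}
For large $p$ these entries are positive and ordered. By (\ref{short}), the concurrence of the normalized state tends to $F(t)/s_0$ as $p\to\infty$.

Now take the $\G_i$ of photon counting, and implement these finitely many filters by local measurements. The event that all filters succeed and no counter clicks has positive probability. If $t<t_*$ and the approximation is close enough, the state is entangled on this event, so $\Copt(t)>0$. This proves (i).

\subsection{Mean concurrence}

The loss stages have $G_i=-(1-\eta_i)K_i$. Together they contribute the factor $\exp[-t\sum_i(1-\eta_i)\kappa_i]$ to the weight $w_{\mathbf r}$ of every record. For a control stage, the completeness relation gives
\[
\sum_r|\det N_r^A\det N_r^B|\le\frac14\sum_r\tr\bigl(N_r^{A\dagger}N_r^A\otimes N_r^{B\dagger}N_r^B\bigr)=1 .
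\]
For a detection stage, (\ref{assist}) and (\ref{short}) give
\[
\sum_r|\det M_r^i|\le s_0(e^{\delta\eta_i\D_i})=1-\delta\eta_i\kappa_i+o(\delta).
\]
Neither bound depends on the past outcomes or on the protocol. We can therefore sum $w_{\mathbf r}$ over the outcomes one at a time, from the last to the first. With (\ref{path}) we obtain
\begin{equation}
\overline{C(t)}\le F(t)\prod_{i=A,B}e^{-(1-\eta_i)\kappa_it}\,s_0(e^{\delta\eta_i\D_i})^n .
\end{equation}
The right-hand side tends to $e^{-\kappa t}F(t)$ as $n\to\infty$, which proves (\ref{main}).

\section{Best measurement schemes}\label{sec-best}

{\it (a) Perfect detectors.} Here $F(t)=C_0$. Count the jumps (\ref{takagi}). A waiting time $\tau$ multiplies $C(\sigma)$ by $\exp(-\tau\sum_i\tr K_i)$, and a click multiplies it by $g_m^i$. Summing over the records, as in~\cite{VS}, gives
\begin{equation}
\Copt(t)=C_0e^{-\kappa t}
\end{equation}
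for every initial state. The homodyne rate of~\cite{VS}, which for traceless operators is $\sum_i\tr K_i-\sum_{m,i}\re\det L_m^i$, also equals $\kappa$ for this choice. The value $\kappa$ can alternatively be found by minimizing the diffusive rate of~\cite{GV}. The bound (\ref{main}) adds that no other local unraveling and no LOCC feedback can do better.

{\it (b) Pure states without sudden death.} For a pure initial state,
\[
F(t)=\tfrac12C_0\Bigl[\sum_ke^{-\Gamma_kt}-1\Bigr]_+ .
\]
Thus $t_*=\infty$ if and only if $\Gamma_1=0$. By (\ref{rates}), this happens exactly when {\it each bath is either perfectly monitored or has Lindblad operators with a common eigenvector}. In that case $\Gamma_2=\Gamma_3=2\sum_i(1-\eta_i)g_1^i$, and equality in (\ref{main}) reads
\begin{equation}\label{exact}
\Copt(t)=C_0\exp\Bigl\{-t\sum_i\bigl[\kappa_i+2(1-\eta_i)g_1^i\bigr]\Bigr\}.
\end{equation}

To attain this value, suppose first that $g_2^A=g_2^B=0$. On each qubit choose a basis in which $\ket\dn$ is the common eigenvector. Choose $H_i$ with $\bra\up H_i\ket\dn={\rm i}\bra\up K_i\ket\dn$, so that $\ket\dn$ is also an eigenvector of $G_i$. Rotate the initial state locally to $\alpha\ket{\up\dn}+\beta\ket{\dn\up}$, and count the jumps (\ref{takagi}).

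The conditional operator $\sigma$ stays supported on the orthogonal complement of $\ket{\up\up}$. A vector in this subspace has concurrence $2|c_{\up\dn}c_{\dn\up}|$. Hence $C(\sigma)\ge2|z|$, where $z=\bra{\up\dn}\sigma\ket{\dn\up}$, and initially $2|z|=C_0$.

Let $M$ be a local operator with eigenvector $\ket\dn$. It multiplies $z$ by $M_{\up\up}M_{\dn\dn}^*$ if it acts on $A$, and by the complex conjugate if it acts on $B$. For $M=L_m^i$ this factor is $-g_m^i$. So $|z|$ decays between clicks at the rate $\sum_i[\tr K_i+(1-\eta_i)g_1^i]$, and a click multiplies it by $\eta_ig_m^i$. The sum over records decays at the rate
\[
\sum_i\bigl[\tr K_i+(1-2\eta_i)g_1^i\bigr],
\]
which is the rate in (\ref{exact}).

If $g_2^i>0$ for some bath, then $\eta_i=1$. Its record acts as a filter on qubit $i$ and commutes with the evolution of the other qubit. By (a), it contributes the factor $e^{-\kappa_it}$. The argument above applies to the rest, with qubit $i$ treated as noiseless. This proves (\ref{exact}).

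For example, take relaxation and dephasing with Lindblad operators $\sqrt\gamma\,\sigma_-$ and $\sqrt{\gamma_\phi}\,\sigma_z$. The optimal rate per qubit is exactly $\gamma/2+2(1-\eta)\gamma_\phi$.

{\it (c) Self-adjoint Lindblad operators.} The matrix $\tr(L_m^iL_n^i)$ is now real and positive semidefinite. A real orthogonal mixing and a local change of basis give $L_m^i=\sqrt{g_m^i}\,\sigma_m$, so $\kappa=0$. If the marginals of $\rho_0$ are maximally mixed, local unitaries bring it to the normal form (\ref{normal}), with $s_0=1$.

Set $H_i=0$ and count the Pauli jumps. They are unitary and commute with the loss channels, which are diagonal with entries $1$ and $\exp[-2(1-\eta_i)(g^i-g_k^i)t]$. Every trajectory therefore has concurrence $F(t)$. This completes the proof of (ii).

\section{Heterodyne detection}\label{sec-het}

The filters of Sec.~\ref{sec-general} need not be applied on purpose, because the noise of a heterodyne record produces them with positive probability. Assume $\eta_i>0$ and $g_2^i>0$ for both baths, and allow any constant local Hamiltonians. The unnormalized state obeys the linear It\^o equation~\cite{WM}
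\begin{align}
d\sigma={}&\sum_i\bigl(-{\rm i}[H_i,\sigma]+\D_i\sigma\bigr)dt\nonumber\\
&+\sum_{m,i}\sqrt{\eta_i}\,\bigl(L_m^i\sigma\,d\xi_m^i+{\rm h.c.}\bigr).\label{het}
\end{align}
The $\xi_m^i$ are independent complex Wiener processes, with $|d\xi|^2=dt$ and $d\xi^2=0$. The physical law has the strictly positive density $\tr\sigma(t)$ with respect to the Wiener law, so the two laws have the same null sets.

The Stratonovich correction to (\ref{het}) is $-\sum_i\eta_i\J_i\sigma\,dt$. The Stratonovich drift is therefore $\G_A+\G_B$, with $G_i=-{\rm i}H_i-K_i$ in (\ref{G}).

We use the Stroock--Varadhan support theorem~\cite{SV}, which was applied to quantum trajectories in~\cite{MvH,SR}. For a Stratonovich equation with smooth, compactly supported vector fields, the support of the solution at time $t$ is the closure of the set of endpoints obtained by replacing the noises with piecewise constant controls. We apply it to $\rho=\sigma/\tr\sigma$. The vector fields for $\rho$ are polynomial, and they can be cut off outside a neighborhood of the compact invariant set of density matrices.

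A control replaces $G_i$ by $G_i+\sum_mu_m^iL_m^i$, with arbitrary complex numbers $u_m^i$. Every controlled evolution is thus a path in the sense of Sec.~\ref{sec-general}. By (\ref{path}), $C(\rho(t))\le F(t)/s_0$ almost surely.

Conversely, a control $u_m^i/\epsilon$ applied during a time $\epsilon\to0$ produces the filter $\exp(\sum_mu_m^iL_m^i)$. These filters generate a dense subgroup of $\SL$. To see this, write $L_m^i=\mathbf v_m\cdot\boldsymbol\sigma$. By (\ref{takagi}) and $g_2^i>0$, the complex vectors $\mathbf v_1$ and $\mathbf v_2$ are orthogonal for the bilinear product and have nonzero squares. Hence $\mathbf v_1$, $\mathbf v_2$ and $\mathbf v_1\times\mathbf v_2$ form a basis of $\mathbb C^3$. So $L_1^i$, $L_2^i$ and their commutator span the Lie algebra of the connected group $\SL$.

Free evolution interrupted by finitely many filters from $\SL\times\SL$ is therefore a limit of controlled evolutions of the same total duration. The normalized states that approximate (\ref{aligned}) all lie in the support of $\rho(t)$. Since $C$ is continuous,
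\begin{equation}
\operatorname{ess\,sup}\,C(\rho(t))=F(t)/s_0 .
\end{equation}
Thus $\overline{C(t)}>0$ exactly for $t<t_*$, which is statement (iii).

For the baths of Sec.~\ref{sec-thermal} and any pure entangled initial state, the mean heterodyne concurrence vanishes precisely at the time (\ref{tth}). At low temperature this time is discontinuous at $\eta=0$. Its limit as $\eta\to0^+$ is much larger than the ESD time of the density matrix.

\section{Conclusion}

The exponential law of~\cite{VS} extends to a single bound, Eq.~(\ref{main}), which covers mixed states, imperfect detectors, adaptive measurements and LOCC feedback. Each bath enters only through $\tr K_i$ and the spectrum of its jump map $\J_i$. The bound gives the exact maximal lifetime $t_*$ in all cases. For pure initial states it also gives the exact optimal mean concurrence whenever that lifetime is infinite.

We have not determined $\Copt(t)$ itself for $t<t_*$ outside the cases listed in (ii). For thermal baths and the Bell state $\ket\Psi$, it is confined to the interval (\ref{sandwich}). Keeping entanglement beyond $t_*$ requires a resource outside the model, such as additional quantum memory or a joint measurement of the two baths.

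\end{document}
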